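\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Subgroup distortion of graph manifold groups in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Sun proved that a finitely generated subgroup of a $3$--manifold group has one of four distortion functions. We extend their theorem to all finitely generated subgroups of $d$--dimensional graph manifold groups with undistorted walls and hyperbolic bases of dimension at most three. For every $d$, the distortion is linear or lies between a quadratic function and a tower of exponentials. For $d=4$ it is linear, or between quadratic and polynomial, or between exponential and quadruple exponential, or a tower. These bounds are sharp. When $d$ is unrestricted, every function $n^\alpha$ with $\alpha\ge2$ rational occurs, and so does every iterated exponential $\exp^k(n^\alpha)$ with $\alpha>0$ rational.
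\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup $H$ of a finitely generated group $G$ carries two word metrics, its own and that of $G$. They are compared by the \emph{distortion}
\[
\Delta(n)=\max\{\,|h|_H : h\in H,\ |h|_G\le n\,\}.
\]
Nguyen and Sun \cite{NS} proved that if $G$ is a $3$--manifold group, then $\Delta$ is linear, quadratic, exponential or double exponential. The main case is that of a manifold glued along tori from Seifert and hyperbolic pieces. Such manifolds exist in every dimension; see Frigerio, Lafont and Sisto \cite{FLS}.

A \emph{block} is a product $N\times T^{d-k}$, where $k\in\{2,3\}$ and $N$ is an orientable cusped hyperbolic $k$--manifold of finite volume with its cusps truncated. A \emph{graph $d$--manifold} is a connected manifold $M$ obtained from finitely many blocks by gluing one or more pairs of boundary tori by affine maps. It has \emph{undistorted walls} if the groups of the glued tori are undistorted in $\pi_1(M)$. This holds if $\pi_1(M)$ is a CAT(0) group \cite{BH}, and also if $M$ is irreducible in the sense of \cite{FLS}. Every non-geometric compact orientable irreducible $3$--manifold with empty or toral boundary is finitely covered by a graph $3$--manifold in this sense, with undistorted walls \cite[Section~4]{NS}. In particular, our term includes mixed $3$--manifolds.

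\begin{prob}
Let $M$ be a graph $d$--manifold with undistorted walls. How distorted can a finitely generated subgroup of $\pi_1(M)$ be? Which of the gaps in the Nguyen--Sun theorem persist for $d>3$?
\end{prob}

The theorem in \cite{NS} rests on the computations of Hruska--Nguyen \cite{HN} and Nguyen \cite{Ng19} for surface subgroups. Nguyen \cite{Ng26} has since shown that in linearly growing free-by-cyclic groups the distortion is linear, quadratic or exponential. In all of these results the edge groups have rank two, and the growth is governed by a scalar invariant, the spirality of \cite{RW,Liu,Sun}.

Write $\exp^k$ for the $k$--fold iterated exponential and $\tow(n)=\exp^{\lfloor n\rfloor}(1)$. Our main theorem assumes nothing about the subgroup beyond finite generation.

\begin{thm}\label{main}
Let $M$ be a graph $d$--manifold with undistorted walls, and let $\Delta$ be the distortion of a finitely generated subgroup $H<\pi_1(M)$.
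\begin{enumerate}
\item For every $d$, either $\Delta\sim n$ or $n^2\preceq\Delta\preceq\tow(n)$.
\item If $d\le4$, exactly one of the following holds:
\begin{enumerate}
\item $\Delta\sim n$;
\item $n^2\preceq\Delta\preceq n^k$ for some $k$;
\item $e^n\preceq\Delta\preceq\exp^4(n)$;
\item $\Delta\sim\tow(n)$.
\end{enumerate}
\item If $d=3$, then $\Delta$ is equivalent to $n$, $n^2$, $e^n$ or $\exp^2(n)$.
\end{enumerate}
\end{thm}

Part (3) is the theorem of Nguyen and Sun for these manifolds; we recover it without using \cite{HN,Ng19}. In fact we attach to $H$ a \emph{rank}, which is at most $d-2$. Part (2) holds in every dimension when the rank is at most two, and part (3) holds when it is at most one.

The next theorem shows that the bounds are optimal, that (2) fails for $d=5$, and that of the three gaps in (2) only the first is valid in all dimensions.

\begin{thm}\label{sharp}
Each of the following occurs for a subgroup $H$ of the fundamental group of a closed nonpositively curved graph $d$--manifold. In \textup{(2)--(4)}, $H$ is free of finite rank.
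\begin{enumerate}
\item $d=4$, $H$ is a closed surface group of genus two, and $\Delta\sim\tow(n)$.
\item $d=4$, and $\Delta$ is any of $n^2$, $e^n$, $\exp^4(n)$. For any given $l$, one can also have $\Delta$ polynomially bounded with $\Delta\succeq n^l$.
\item $d=5$ and $\Delta\sim e^{\sqrt n}$.
\item For suitable $d$, $\Delta\sim n^\alpha$ with any rational $\alpha\ge2$, or $\Delta\sim\exp^k(n^\alpha)$ with any $k\ge1$ and any rational $\alpha>0$.
\end{enumerate}
\end{thm}

Goswami and Verma \cite[Question~9.3]{GV} asked whether a finitely presented subgroup of a CAT(0) group can have distortion $n^\alpha$ with $\alpha>1$ not an integer. Part (4) answers this affirmatively. Iterated exponential and faster distortion was already known in other nonpositively curved groups \cite{BBD,DR,GV}. The idea of feeding one exponential distortion into the next, which appears in our examples, is found there.

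Both theorems come from a computation of $\Delta$. In Section~\ref{sec:heights} we replace the almost fiber surface of \cite{Sun,NS} by a finite graph $\Lambda$ of vector spaces, and the spirality by partially defined linear maps. A vertex of $\Lambda$ is \emph{infinite} if the corresponding piece of $H$ projects to a virtual fiber of a hyperbolic $3$--manifold. Such a vertex may be \emph{twisted}, which cannot happen for $d=3$. The functions $\kappa$ and $\rho$ below are defined from $\Lambda$ by linear algebra (Definition~\ref{def:runs}). The function $s$ records how far the ball of radius $n$ extends along the suspension flows (Section~\ref{sec:prep}).

\begin{thm}\label{technical}
Let $M$ and $H$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If there is no infinite vertex, then $\Delta\sim n\kappa(n)\preceq e^n$.
\item If there is an infinite vertex, then for some $c,C>0$,
\[
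e^n\preceq e^{c\,s(n)}\preceq\Delta\preceq e^{C s(n)}\preceq\tow(n).
\]
\item If there is an infinite vertex and no vertex is twisted, then $\Delta\sim e^{n\rho(n)}\preceq\exp^2(n)$.
\end{enumerate}
\end{thm}

We do not list all the equivalence classes inside the ranges (2b) and (2c) of Theorem~\ref{main}, and we do not treat distorted walls or hyperbolic bases of dimension at least four.

\subsection{Overview}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:heights} defines the linear data. Theorems~\ref{technical}, \ref{main} and \ref{sharp} are proved in Sections~\ref{sec:technical}, \ref{sec:main} and \ref{sec:examples} respectively.

\section{Preliminaries}\label{sec:prelim}

We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\sim g$ if $f\preceq g\preceq f$. Up to $\sim$, distortion is independent of generating sets and of passing to finite index subgroups. The letters $c,C$ denote positive constants that depend only on $M$, $H$ and fixed choices; they may change at each occurrence. The symbol $\asymp$ means equality up to such factors.

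The first two lemmas are standard.

\begin{lem}\label{lem:tree}
Suppose that a finitely generated group acts cocompactly on a tree, with finitely generated undistorted edge stabilizers. Then the vertex stabilizers are finitely generated and undistorted.
\end{lem}

\begin{lem}[\cite{Agol,CG,Can,Hru}]\label{lem:tame}
Let $Q=\pi_1(N)$, where $N$ is the base of a block, and let $F<Q$ be finitely generated. One of the following holds.
\begin{enumerate}
\item $F$ is geometrically finite. It is then relatively quasiconvex and undistorted.
\item $\dim N=3$, and a subgroup of index at most two in $F$, containing all peripheral elements of $F$, is the fiber group of a finite cover of $N$.
\end{enumerate}
\end{lem}

If $F\rtimes\langle t\rangle$ is the group of such a fibered cover, then $F$ is at most exponentially distorted. If $b\in F$ is nontrivial and not peripheral, the stable length of $t^sbt^{-s}$ in $F$ is at least $ce^{c|s|}$. Indeed, $b$ has positive intersection number with both invariant foliations of the pseudo-Anosov monodromy.

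View $\widetilde N$ as hyperbolic space with disjoint open horoballs removed, and give it the path metric.

\begin{lem}\label{lem:proj}
Let $S$ be a boundary horosphere of $\widetilde N$ with stabilizer $P$, and let $o\in S$. The nearest point projection $\pi\colon\widetilde N\to S$ of hyperbolic space is $1$--Lipschitz, and it sends every other boundary horosphere to a set of diameter at most $1$. If $F<Q$ is geometrically finite, then $\pi(Fo)$ lies in a bounded neighborhood of $(F\cap P)o$.
\end{lem}

\begin{proof}
Put $S$ at height $1$ in the upper half-space. Then $\pi$ is vertical projection, and the first two claims are clear. If $\pi(fo)$ is far from $o$, the hyperbolic geodesic from $o$ to $fo$ meets $S$ again within distance $1$ of $\pi(fo)$. That point is near $Po$, and it is near $Fo$ by relative quasiconvexity. By \cite[Proposition~9.4]{Hru}, a point at bounded distance from two subgroups is at bounded distance from their intersection.
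\end{proof}

We also need the following consequence of the theory of linear forms in logarithms.

\begin{thm}[\cite{BW}]\label{baker}
For nonzero algebraic numbers $a,\zeta_1,\dots,\zeta_l$ there is $C$ such that, for all $n\ge2$ and all integers $|k_i|\le n$, the number $|a\zeta_1^{k_1}\cdots\zeta_l^{k_l}-1|$ is either zero or at least $n^{-C}$.
\end{thm}

\section{The height spaces of a subgroup of a graph manifold group}\label{sec:heights}

Let $G=\pi_1(M)$ act on its Bass--Serre tree $T$. A vertex group is a product $G_v=Q_v\times Z_v$ of the base group and the center. For an edge $e$ at $v$ we have $G_e=P\times Z_v$, with $P$ peripheral in $Q_v$. Distinct edges $e,f$ at $v$ satisfy $G_e\cap G_f=Z_v$. Write $H_v=H\cap G_v$ and $H_e=H\cap G_e$.

Fix an $H$--invariant subtree $T_H$ with at least one edge and with finite quotient $\Lambda$. By Lemma~\ref{lem:tree}, $G_v$ is undistorted in $G$, and for $v\in T_H$ the group $H_v$ is finitely generated and undistorted in $H$. Let $F_v$ be its image in $Q_v$. Call $v$ \emph{finite} if $F_v$ is geometrically finite, and \emph{infinite} otherwise.

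The index two subgroups in Lemma~\ref{lem:tame} define homomorphisms $H_v\to\Z/2$ that vanish on edge groups. These extend to a homomorphism $H\to\Z/2$. Passing to its kernel, we assume that at every infinite vertex there is a finite index subgroup $Q_v'=F_v\rtimes\langle t\rangle$ of $Q_v$.

Since walls are undistorted, the stable length $\|g\|=\lim|g^n|_G/n$ extends to a norm on $G_e\otimes\R$. These norms are invariant under conjugation. Put
\[
B_e=G_e\otimes\R,\quad B_v=Z_v\otimes\R,\quad A_e=H_e\otimes\R,\quad A_v=(H\cap Z_v)\otimes\R.
\]
For $e$ at $v$, the inclusion $B_v\subset B_e$ is isometric and $A_v=B_v\cap A_e$. Hence $W_v=B_v/A_v$ is a subspace of the normed space $V_e=B_e/A_e$. For a finite vertex put $V_v=W_v$.

For an infinite vertex put $V_v=\R\oplus W_v$. Let $\varphi\colon F_v\to W_v$ be the homomorphism with $\varphi(f)=[z]$ whenever $(f,z)\in H_v$. The map
\[
\theta\colon Q'_v\times Z_v\to V_v,\qquad \theta(ft^s,z)=(s,[z]-\varphi(f))
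\]
is invariant under left multiplication by $H_v$. For each edge $e$ at $v$, the exponent of $t$ induces a nonzero functional $\sigma_v$ on $V_e$ with kernel $W_v$. We call it the \emph{flow coordinate}.

Let $\varphi_s(f)=\varphi(t^sft^{-s})$. The monodromy acts on the span of the $\varphi_s$ by an operator $\mu$ which preserves a lattice and has $\varphi$ as a cyclic vector. Thus $\|\varphi_s\|\asymp\|\mu^s\|$. By Kronecker's theorem, either all eigenvalues of $\mu$ are roots of unity, or there are eigenvalues on both sides of the unit circle. This leaves three possibilities as $s\to\pm\infty$:
\begin{itemize}
\item $\varphi_s$ is periodic, and $v$ is \emph{untwisted};
\item $c|s|\le\|\varphi_s\|\le C|s|^C$, and $v$ is \emph{polynomially twisted};
\item $e^{c|s|}\le\|\varphi_s\|\le e^{C|s|}$, and $v$ is \emph{exponentially twisted}.
\end{itemize}
In the untwisted case, replace $t$ by a power so that $\varphi_s=\varphi$. Then $\theta$ is a homomorphism, and it identifies $V_e$ with $V_v$ for each $e$ at $v$. In the twisted cases, choose $H$--equivariantly rational isomorphisms $V_e\cong V_v$ which are the identity on $W_v$ and have first coordinate $\sigma_v$.

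Stabilizers in $H$ act trivially on all these spaces. So the spaces, and the inclusions $V_v\subset V_e$, descend to $\Lambda$. Fix a norm on each $V_v$. The \emph{rank} of $H$ (with respect to $T_H$) is $\max_v\dim V_v$. It is at most $d-2$, and it is at least two if some vertex is twisted.

An edge $e$ from $v$ to $w$ determines a partially defined linear injection $\tau_e$ from $V_v$ to $V_w$, namely the identity of $L_e=V_v\cap V_w\subset V_e$. The \emph{holonomy} $\tau_\gamma$ of a path $\gamma$ is the composition of these maps, on its natural domain.

\begin{defn}\label{def:runs}
A \emph{run} $x$ of length $m$ is a path $v_0,e_1,v_1,\dots,e_m,v_m$ in $\Lambda$ together with vectors $x_i\in V_{v_i}$. Its \emph{error} and \emph{cost} are
\[
\err(x)=\sum_{i=1}^m\|x_i-x_{i-1}\|_{V_{e_i}},\qquad \cost(x)=\|x_0\|+\err(x)+\|x_m\|.
\]
It is \emph{exact} if its error is zero. The path or run is \emph{legal} if $H_{e_i}\ne H_{v_i}$ whenever $e_{i+1}$ is the reverse of $e_i$. Thus legal paths are the images of geodesics of $T_H$.

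If all vertices are finite, a \emph{lift} of $x$ is a choice of preimages $b_i\in B_{v_i}$ of the $x_i$. Error, cost and exactness of a lift are defined in the same way, using the norms of the $B_{e_i}$. Put
\[
\kappa(n)=\sup_x\ \min\{\cost(b): b\text{ is a lift of }x\},
\]
where $x$ ranges over legal runs of length at most $n$ and cost at most $1$.

If there is an infinite vertex, let $\rho(n)$ be the supremum of $|\sigma_{v_m}(x_m)|$ over runs of length $m\le n$ with $v_m$ infinite and $\|x_0\|+\err(x)\le1$.
\end{defn}

Since the inclusions $B_v\subset B_e$ are isometric, every lift satisfies $\|b_i\|\le\cost(b)$. Considering also the lift by shortest preimages, we get
\begin{equation}\label{eq:lift}
c\max_i\|x_i\|\le\min_b\cost(b)\le C(m+1)\max_i\|x_i\|.
\end{equation}
Clearly $\max_i\|x_i\|\le C^{m+1}(\|x_0\|+\err(x))$. So $\kappa$ and $\rho$ grow at most exponentially.

\section{Distortion is determined by the height spaces}\label{sec:technical}

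In this section we prove Theorem~\ref{technical}. The method of following heights from wall to wall goes back to \cite{HN}.

\subsection{Some preparation}\label{sec:prep}
Let $d_G$ and $d_H$ be the word metrics. Choose a representative of each $H$--orbit of vertices and edges of $T_H$. If $e=pe_*$, with $e_*$ a representative edge and $p\in H$, put $X_e=G_ep$ and $Y_e=H_ep$. Define $X_v$ and $Y_v$ in the same way. For $e$ at $v$, right multiplication by an element of $H$ of bounded length carries $X_e$ into $X_v$ and $Y_e$ into $Y_v$. We suppress this shift.

For $a\in G_e$ and $p\in Y_e$, the \emph{height} of the point $ap\in X_e$ is $[a]\in V_e$. Heights are $H$--invariant. We have $d_G(ap,bp)\asymp\|a-b\|$, and $d_H\asymp d_G$ on $Y_e$. Define
\[
s(n)=\max|\sigma_v(x)|,
\]
where $v$ is infinite, $e$ is an edge of $T_H$ at $v$, and $x$ is the height of a point $g\in X_e$ with $|g|_G\le n$. Moving within a single wall shows that $s(n)\ge cn-C$.

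\begin{lem}\label{lem:track}
Let $e_0,v_0,e_1,\dots,v_m,e_{m+1}$ be a geodesic in $T_H$. Let $g_0\in X_{e_0}$ and $g_{m+1}\in X_{e_{m+1}}$ be at distance at most $n$, where $n\ge1$. Then there are $g_i\in X_{e_i}$ such that the numbers $\ell_i=d_G(g_i,g_{i+1})+1$ have sum at most $Cn$. The same holds with $Y$ and $d_H$ in place of $X$ and $d_G$.
\end{lem}

We call $(g_i)$ a \emph{track}.

\begin{proof}
Take a finite subtree $D\subset T$ that contains the representative edges and meets its translates by the generators of $G$. If $k_0,k_1,\dots$ is a word geodesic from $g_0$ to $g_{m+1}$, then each union $\bigcup_{j\le J}k_jD$ is connected. So these unions acquire the edges $e_i$ in order, boundedly many at a time. If $e_i\subset k_jD$, then $k_j$ is at bounded distance from a point $g_i\in X_{e_i}$. The proof for $H$ acting on $T_H$ is the same.
\end{proof}

\subsection{Metric properties of the pieces}
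The next lemma is a version of the two lemmas in \cite[Section~4.2]{NS}.

\begin{lem}\label{lem:finite}
Let $e\ne f$ be edges of $T_H$ at a finite vertex $v$. Let $g\in X_e$, $g'\in X_f$ and $\ell=d_G(g,g')+1$.
\begin{enumerate}
\item For any $p\in Y_e$ and $p'\in Y_f$ there is $z\in Z_v$ such that $d_G(g,zp)$ and $d_G(g',zp')$ are at most $C(\ell+d_G(p,p'))$.
\item There are $p\in Y_e$, $p'\in Y_f$ and $z\in Z_v$ such that $d_G(g,zp)$, $d_G(g',zp')$ and $d_H(p,p')$ are at most $C\ell$. In particular, the heights of $g$ and $g'$ are both within $C\ell$ of $[z]\in V_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Translate $v$ to a representative, and map $G_v$ to $\widetilde N$ by an orbit map of $Q_v$. Then $X_e$ and $X_f$ are sent near distinct horospheres $S$ and $S'$. Let $\pi$ be the projection to $S$. By Lemma~\ref{lem:proj}, the image of $g$ is within $C\ell$ of the bounded set $\pi(S')$. Likewise the image of $p$ is within $C(d_G(p,p')+1)$ of it. So $g$ is close to $zp$ for some $z\in Z_v$, and (1) follows by the triangle inequality.

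The horosphere $S'$ is at bounded distance from the orbit of $F_v$. So Lemma~\ref{lem:proj} also puts $\pi(S')$ near the image of some $p\in Y_e$. Choose $p'\in Y_f$ symmetrically. The images of $p$ and $p'$ in $Q_v$ are at distance at most $C\ell$. As $F_v$ is undistorted, we can multiply $p'$ by an element of $H\cap Z_v$ to get $d_H(p,p')\le C\ell$. Now apply (1).
\end{proof}

In (2) we are free to replace $(z,p,p')$ by $(zy^{-1},yp,yp')$ for any $y\in H\cap Z_v$.

\begin{lem}\label{lem:infinite}
Let $e,f$ be edges of $T_H$ at an infinite vertex $v$. Let $g\in X_e$ and $g'\in X_f$ have heights $x,x'\in V_v$. Put $\ell=d_G(g,g')+1$ and $r=|\sigma_v(x)|+\ell$.
\begin{enumerate}
\item We have $|\sigma_v(x-x')|\le C\ell$. The norm $\|x-x'\|$ is at most $C\ell$, $Cr^C$ or $e^{Cr}$, according as $v$ is untwisted, polynomially twisted or exponentially twisted.
\item If $p\in Y_e$ and $p'\in Y_f$ are nearest to $g$ and $g'$, then $d_H(p,p')\le e^{Cr}+C(\|x\|+\|x'\|)$.
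\item There is $h\in H$ with $|h|_G\le2|g|_G+C$ and $|h|_H\ge ce^{c|\sigma_v(x)|}$.
\item Some point of an $H_v$--translate of $X_e$ is at bounded distance from $g$ and has height $x-\varphi_s(b)$. Here $b\in F_v$, $s=\sigma_v(x)+O(1)$ and $\|\varphi_s(b)\|\ge c\|\varphi_s\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Translate by $H$ so that $X_v=G_v$. Extend $\theta$ to $G_v$ by moving points a bounded distance into $Q_v'\times Z_v$, equivariantly under $H_v$.

Right multiplication of $(ft^s,z)$ by a generator $b$ of $F_v$ changes $\theta$ by $(0,-\varphi_s(b))$. The other generators change it by bounded vectors. So the estimates in (1) hold with values of $\theta$ in place of heights. To compare the two, write $G_e=P\times Z_v$ and fix $u\in P\cap Q_v'$ with nonzero flow coordinate. Up to $H_v$--translation and bounded error,
\[
g=u^jz,\qquad |j|\le C(|\sigma_v(x)|+1),\qquad z\in Z_v,\quad \|z\|\le C(\|x\|+1).
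\]
Here $x=j[u]+[z]+O(1)$, while $\theta(u^jz)=\theta(u^j)+[z]$. So $\theta(g)-x$ has bounded first coordinate, and in the three cases its norm is at most $C$, $Cr^C$ or $e^{Cr}$. The same applies to $g'$. This proves (1).

The displayed form also gives $p_1\in Y_e$ within $C(\|x\|+1)$ of $g$, whose image in $Q_v$ is within $Cr$ of that of $g$. Choose $p_1'\in Y_f$ likewise. The image of $p_1^{-1}p_1'$ has length at most $e^{Cr}$ in $F_v$. Lift a word of that length to $H_v$. The lift differs from $p_1^{-1}p_1'$ by an element of $H\cap Z_v$, and this subgroup is undistorted in $G$. This proves (2).

Let $k=(ft^s,z)$ be at bounded distance from $g$. For (3), fix a nontrivial nonperipheral $b\in[F_v,F_v]=[H_v,H_v]$. The element $kbk^{-1}$ lies in $H_v$ and has stable length at least $ce^{c|s|}$ in $F_v$. The same bound therefore holds in $H_v$ and in $H$. Stable length is a conjugacy invariant, so undoing the initial translation gives $h$.

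For (4), choose a generator $b$ of $F_v$ that maximizes $\|\varphi_s(b)\|$. Then $kbk^{-1}=hy^{-1}$ with $h\in H_v$, $y\in Z_v$ and $[y]=\varphi_s(b)$. The required point is $hy^{-1}g$.
\end{proof}

\begin{lem}\label{lem:push}
Let $e$ be an edge of $T_H$ at $v$, and let $\mathcal O$ be an $H_v$--orbit of edges of $T_H$ at $v$.
\begin{enumerate}
\item For $p\in Y_e$ there are $f\in\mathcal O$ and $p'\in Y_f$ with $d_H(p,p')\le C$. We can take $f\ne e$ unless $\mathcal O=\{e\}$.
\item If $g\in X_e$ has height at bounded distance from $V_v$, then there are $f\in\mathcal O$ and $g'\in X_f$ with $d_G(g,g')\le C$. Unless $v$ is twisted, both heights are at bounded distance from the same vector of $V_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because there are finitely many $H$--orbits of the data $(v,e,p,\mathcal O)$. If $v$ is finite, then $g$ is near $zp$ with $z\in Z_v$ and $p\in Y_e$, and we take $g'=zp'$. If $v$ is infinite, then $H_vG_f$ contains a finite index subgroup of $G_v$. So $g'$ exists, and Lemma~\ref{lem:infinite}(1) applies.
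\end{proof}

We refer to (2) as \emph{pushing} $g$ through $v$. Inside a wall we can change the height by any vector $y$, up to bounded error, by moving a distance $C(\|y\|+1)$. Hence a run $x$ of length $m$ without twisted vertices can be \emph{followed} by a path in $G$ of length at most $C(m+1+\err(x))$, whose heights stay at bounded distance from the $x_i$.

\subsection{Lower bound of subgroup distortion}

\begin{proof}[Proof of Theorem~\ref{technical}, lower bounds]
The lower bounds in (2) follow from Lemma~\ref{lem:infinite}(3) and $s(n)\ge cn-C$. For (3), multiply a run in the definition of $\rho(n)$ by $n$ and follow it. This gives $s(Cn)\ge n\rho(n)-C$, and so $e^{n\rho(n)}\preceq\Delta$.

For (1), take a legal run of length $m\le n$ and cost at most $1$. Runs of length at most one contribute a bounded amount to $\kappa$, so assume $m\ge2$. Multiply the run by $n$, and round its vectors to classes $x_i=[z_i]$ with $z_i\in Z_{v_i}$. Rounding changes both the cost and the least cost of a lift by $O(n)$. We may take $\|z_0\|,\|z_m\|\le Cn$.

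We lift the path to a geodesic in $T_H$, one edge at a time. Start with a lift $e_1$ and a point $p_0'\in Y_{e_1}$. Given $p'_{i-1}\in Y_{e_i}$, choose $c_i\in H_{e_i}$ with
\[
\|z_i+c_i-z_{i-1}\|\le\|x_i-x_{i-1}\|+C,
\]
and put $p_i=c_ip'_{i-1}$. If $i<m$, Lemma~\ref{lem:push}(1) gives a lift $e_{i+1}\ne e_i$ and a point $p_i'\in Y_{e_{i+1}}$ near $p_i$. The sequence $z_0p_0',z_1p_1,z_1p_1',\dots,z_mp_m$ shows that $d_G(p_0',p_m)\le Cn$. Thus $L=d_H(p_0',p_m)$ is at most $\Delta(Cn)$.

Take a track $q_i\in Y_{e_i}$ in $H$ from $q_1=p'_0$ to $q_m=p_m$. Its numbers $\ell_i$ have sum at most $C(L+1)$. For $0<i<m$, Lemma~\ref{lem:finite}(1) gives $y_i\in Z_{v_i}$ such that $y_ip_i$ and $y_ip_i'$ are within $C\ell_i$ of $q_i$ and $q_{i+1}$ respectively. Since $q_i$ has height zero, $y_i$ is within $C\ell_i$ of $A_{v_i}$. So we may take $y_i\in H\cap Z_{v_i}$. Setting $y_0=y_m=0$, we obtain
\[
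\sum_i\|y_i+c_i-y_{i-1}\|\le C(L+1).
\]
Therefore $(z_i-y_i)$ is a lift of $x$ of cost at most $C(L+n)$. It follows that $n\kappa(n)\le C\Delta(Cn)+Cn$.
\end{proof}

\subsection{Upper bound of subgroup distortion}

\begin{proof}[Proof of Theorem~\ref{technical}, upper bounds]
Fix a representative edge $e_0$, and let $h\in H$ with $|h|_G\le n$. As $H_{e_0}$ is undistorted, we may assume $he_0\ne e_0$. Take a track from $g_0=1\in Y_{e_0}$ to $g_{m+1}=h\in Y_{he_0}$.

(1) Apply Lemma~\ref{lem:finite}(2) at each $v_i$ to get $(z_i,p_i,p_i')$. Both ends of the track have height zero, so $([z_i])$ is a legal run of length and cost at most $Cn$. It has a lift $b$ of cost at most $Cn\kappa(Cn)$. Change each triple by an element of $H\cap Z_{v_i}$ so that $\|z_i-b_i\|\le C$. Both $z_{i-1}p'_{i-1}$ and $z_ip_i$ are close to $g_i$, so
\[
d_H(p'_{i-1},p_i)\le C(\ell_{i-1}+\ell_i+\|b_i-b_{i-1}\|).
\]
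Similarly $d_H(1,p_0)\le C(\ell_0+\|b_0\|)$ and $d_H(p_m',h)\le C(\ell_m+\|b_m\|)$. Adding the terms $d_H(p_i,p_i')\le C\ell_i$ gives $|h|_H\le Cn+Cn\kappa(Cn)$.

(2) Every $g_i$ has length at most $Cn$. Put $R=s(Cn)+n$, and let $\eta_i$ be the height of $g_i$. Lemmas~\ref{lem:finite} and \ref{lem:infinite} give $\|\eta_{i+1}\|\le C\|\eta_i\|+e^{CR}$, so all the heights are at most $e^{CR}$. The points of $Y_{e_i}$ and $Y_{e_{i+1}}$ nearest to $g_i$ and $g_{i+1}$ are then at $H$--distance at most $e^{CR}$. At an infinite vertex this is Lemma~\ref{lem:infinite}(2). At a finite vertex it is Lemma~\ref{lem:finite}(2), with $z$ shortest in its coset of $H\cap Z_v$. Hence $|h|_H\le e^{CR}$, and $\Delta\preceq e^{Cs(n)}$.

To bound $s(n)$, take a track from $1$ to any point of length at most $n$ in any $X_e$ with $e\neq e_0$; on $X_{e_0}$ such points have height $O(n)$. Along the track, $\|\eta_{i+1}\|\le e^{C(\|\eta_i\|+n)}$. There are at most $Cn$ steps, so $s(n)\le\tow(Cn)$.

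(3) If no vertex is twisted, such a track gives a run of length at most $Cn$ with $\|x_0\|+\err(x)\le Cn$. We extend it across the last edge if necessary, so that it ends at the infinite vertex in question. Thus $s(n)\le Cn\rho(Cn)$, and (2) gives $\Delta\preceq e^{n\rho(n)}$.
\end{proof}

\section{Distortion of finitely generated subgroups in graph manifold groups}\label{sec:main}

We establish the three gaps in Theorem~\ref{main}(2) in turn.

\subsection{Between linear and quadratic}
In this subsection and the next, all vertices are finite. Say that a path \emph{lifts exactly} if every exact run on it has an exact lift.

\begin{lem}\label{lem:exact}
\begin{enumerate}
\item The holonomies of the paths that lift exactly form a finite set. On such a path, an exact run $x$ has an exact lift of cost at most $C\|x_0\|$.
\item Suppose that a legal path satisfies $H_{v_{i-1}}=H_{e_i}$ for all $i$. Then it lifts exactly once its last edge is removed.
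\end{enumerate}
\end{lem}

\begin{proof}
Lift the path to $T_H$. The sequences $b_i\in B_{v_i}$ of error zero form the space $(\bigcap_iZ_{v_i})\otimes\R$. We claim that it is spanned by elements of $\bigcap_iZ_{v_i}$ of uniformly bounded stable length.

Add the vertices one at a time. Each $Z_v$ is a direct summand of the adjacent edge groups, so an element of the current edge group that lies in the real intersection also lies in $\bigcap_iZ_{v_i}$. If the dimension does not drop, we can therefore keep the same spanning elements. If it drops, then up to the action of $G$ we are intersecting one of finitely many pairs of rational subspaces of some $B_e$. The new bound then depends only on the old one. There are fewer than $d$ drops, which proves the claim.

The lattices $Z_{v_0}$ and $Z_{v_m}$ have finitely many elements of bounded norm. So only finitely many linear relations $\{(b_0,b_m)\}$ arise from paths in $\Lambda$. If a path lifts exactly, the graph of its holonomy is the image of this relation. Since an exact run is determined by $x_0$, both statements in (1) follow.

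For (2), lift the path to a geodesic. If $0<i<m$, then $H_{e_i}\subset H_{v_i}=H_{e_{i+1}}$, so $H_{e_i}\subset G_{e_i}\cap G_{e_{i+1}}=Z_{v_i}$. Thus $A_{e_i}=A_{v_i}$, and any preimage $b_{i-1}$ of $x_{i-1}$ is also a preimage in $B_{v_i}$ of $x_i$.
\end{proof}

\begin{prop}\label{prop:gap1}
Either $\Delta\sim n$ or $\Delta\succeq n^2$.
\end{prop}

\begin{proof}
Call a legal path \emph{reversible} if $H_{e_1}\ne H_{v_0}$ and $H_{e_m}\ne H_{v_m}$. Suppose that an exact run on a reversible path has no exact lift. By finite dimensionality, all its lifts have error at least some $\delta>0$. Traversing it back and forth $j$ times gives a legal run of bounded cost whose lifts cost at least $j\delta$. So $\kappa(n)\ge cn$ for large $n$, and $\Delta\succeq n^2$.

Now suppose that all reversible paths lift exactly. We show that $\kappa$ is bounded.

\textbf{Step I: exact runs.}
Given a legal path, let $i$ be the least index with $H_{v_i}\ne H_{e_{i+1}}$, or $i=m$ if there is none. Let $j>i$ be the greatest index with $H_{e_j}\ne H_{v_j}$, or $j=i$ if there is none. The subpath with vertex indices in $[i,j]$ is reversible or trivial. The subpaths $[0,i-1]$ and $[j+1,m]$, if nonempty, lift exactly by Lemma~\ref{lem:exact}(2) and its mirror image.

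So removing at most two edges cuts any legal path into pieces that lift exactly. By Lemma~\ref{lem:exact}(1), the holonomies of legal paths form a finite set $\mathcal T$, and every exact legal run $y$ has a lift of cost at most $C\|y_0\|$.

\textbf{Step II: general runs.}
We use a quantitative form of the interval decomposition of a representation of a quiver of type $A$. Let $x$ be a legal run. For $j\ge i$, the domains of the holonomies from $v_i$ to $v_j$ form a flag in $V_{v_i}$. Since $\mathcal T$ is finite, only finitely many flags occur.

Choose bases $\mathcal B_i$ of $V_{v_i}$, adapted to these flags, by induction on $i$. The vectors of $\mathcal B_{i-1}$ that lie in $L_{e_i}$ form a basis of $L_{e_i}$. This basis is adapted to the intersection of $L_{e_i}$ with the flag in $V_{v_i}$. Complete it to $\mathcal B_i$ by vectors that depend only on $L_{e_i}$ and that flag. At $i=0$, use a basis depending only on the flag. Every basis vector is the image of one of finitely many vectors under an element of $\mathcal T$. So all basis vectors come from a finite set that is independent of the path.

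The basis vectors fall into strands. A \emph{strand} $y$ is the exact run that starts where a vector is added and continues as long as its holonomy is defined. Write $x_i=\sum_y\xi_y(i)y_i$, and extend $\xi_y$ by zero to all integers outside the interval of $y$. In $V_{e_i}$ the set $\mathcal B_{i-1}\cup\mathcal B_i$ is linearly independent, because the common vectors span $L_{e_i}$. There are finitely many such sets, so
\[
\sum_y\sum_{i\in\Z}|\xi_y(i)-\xi_y(i-1)|\le C\cost(x).
\]
By Step I each strand has a lift $b^y$ of bounded cost, and hence with bounded entries. The sequence $(\xi_y(i)b^y_i)$ has cost at most $C$ times the total variation of $\xi_y$. Summing over $y$ gives a lift of $x$ of cost at most $C\cost(x)$.
\end{proof}

\subsection{Between polynomial and exponential}
Call a closed path $\gamma$ \emph{expanding} if $\tau_\gamma$ has an eigenvector, in its complexified domain, whose eigenvalue has modulus different from $1$.

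\begin{lem}\label{lem:expanding}
If there is an expanding closed path, then $\Delta\sim e^n$.
\end{lem}

\begin{proof}
Cancelling a backtrack only enlarges the domain of the holonomy. So we may assume that $\gamma$ is cyclically reduced and, after reversing it if necessary, that the eigenvalue has modulus greater than $1$. Real and imaginary parts of the eigenvector give exact runs on the legal paths $\gamma^j$ which grow exponentially.

If every edge $e$ of $\gamma$ had $H_e=H_v$ at its terminal vertex $v$, then Lemma~\ref{lem:exact} would bound these runs. So it is legal to turn back at some vertex of $\gamma$. Going out and returning gives a legal run of length $O(j)$ and bounded cost that contains a vector of norm $e^{cj}$. Now use \eqref{eq:lift} and Theorem~\ref{technical}(1).
\end{proof}

When the rank is at most two, call an edge $e$ \emph{wide} if $\dim L_e=2$, and \emph{narrow} otherwise. The holonomy of a wide edge is an everywhere defined isomorphism of planes.

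\begin{prop}\label{prop:gap2}
If the rank is at most two and no closed path is expanding, then $\Delta$ is polynomially bounded.
\end{prop}

\begin{proof}
Let $\gamma$ be a path of at most $n$ wide edges, where $n\ge2$. We claim:
\begin{itemize}
\item[(i)] $\|\tau_\gamma^{\pm1}\|\le Cn$.
\item[(ii)] Suppose that $e,f$ are narrow edges at the start and end of $\gamma$, and that $L_e,L_f$ are lines with $\tau_\gamma L_e\ne L_f$. Then $\operatorname{dist}(\tau_\gamma^{-1}y,L_e)\ge n^{-C}\|y\|$ for $y\in L_f$.
\end{itemize}
The holonomy group of a component of the subgraph of wide edges is a finitely generated subgroup of $GL_2(\Q)$, all of whose eigenvalues have modulus $1$. Its intersection with $SL_2$ has index at most two and contains no hyperbolic element. So this intersection fixes a point of the hyperbolic plane or of its boundary. It is therefore conjugate to a group of rotations, or it consists of commuting unipotent matrices up to sign. In both cases it is abelian, with generators $g_1,\dots,g_l$ say, and
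\[
\tau_\gamma^{-1}=A\,g_1^{k_1}\cdots g_l^{k_l}A',\qquad |k_i|\le Cn,
\]
where $A,A'$ lie in a finite set of rational maps. This gives (i).

For (ii), take a rational vector $y$ spanning $L_f$ and a rational functional $\lambda$ with kernel $L_e$. We must bound the nonzero number $\lambda(\tau_\gamma^{-1}y)$ from below. In the unipotent case it is rational with bounded denominator. In the rotation case it equals $a\zeta+\bar a\zeta^{-1}$, where $\zeta=\prod\zeta_i^{k_i}$, the $\zeta_i$ are eigenvalues of the $g_i$, and $a$ lies in a finite set of algebraic numbers. Its modulus is $|a|\,|(a/\bar a)\zeta^2+1|$, and Theorem~\ref{baker} applies.

A closed path that returns a line to itself acts on that line by $\pm1$. So we can choose norms $|\cdot|$ on the lines $L_e$ for which every holonomy carrying one of them onto another is an isometry between them.

Let $x$ be a run of length at most $n$ and cost at most $1$. At each narrow edge $e_i$, choose $\xi\in L_{e_i}$ within $C\|x_i-x_{i-1}\|$ of both $x_{i-1}$ and $x_i$. Treat the start of the run as a narrow edge with $L=0$ and error $\|x_0\|$. Let $\xi\in L$ and $\xi'\in L'$ be consecutive choices. Let $\gamma$ be the path between them, and let $\epsilon$ be the error on $\gamma$ and on the two narrow edges. By (i),
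\[
\|\xi'-\tau_\gamma\xi\|\le Cn\epsilon.
\]
If $\tau_\gamma L=L'$, then $|\xi'|\le|\xi|+Cn\epsilon$. Otherwise $|\xi'|\le n^C\epsilon$, either by (ii) or because one of $L,L'$ is zero. The numbers $\epsilon$ have sum at most $2$, so every $\xi$ has norm at most $n^C$. By (i), the same holds for every $x_i$. Hence $\kappa$ is polynomially bounded, by \eqref{eq:lift}.
\end{proof}

\subsection{Between quadruple exponential and the tower}
We now allow infinite vertices, and assume that the rank is at most two. At a twisted vertex, $W_v$ is then a line in the plane $V_v$. A \emph{feedback path} is a path $\gamma$ of wide edges from an exponentially twisted vertex $v$ to a twisted vertex $w$, possibly equal to $v$, such that $\tau_\gamma W_v\ne W_w$.

\begin{prop}\label{prop:gap3}
Suppose that the rank is at most two and that there is an infinite vertex. If there is a feedback path, then $\Delta\sim\tow(n)$. Otherwise $\Delta\preceq\exp^4(n)$.
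\end{prop}

\begin{proof}
\textbf{Case 1: there is a feedback path.}
Let $\gamma$ be a shortest one. By minimality, every twisted vertex $u$ in its interior is polynomially twisted, and the holonomy carries $W_v$ to $W_u$. In particular the flow coordinates at $v$ and $u$ are proportional.

Take a point in a wall over the first edge of $\gamma$ whose flow coordinate at $v$ has large modulus $r$. Lemma~\ref{lem:infinite}(4) gives a nearby point whose height differs by a vector of $W_v$ of norm at least $e^{cr}$. Push both points along $\gamma$. At the interior twisted vertices their flow coordinates are $O(r)$. By Lemma~\ref{lem:infinite}(1), their heights therefore follow the holonomy up to errors $O(r^C)$. Since $\tau_\gamma W_v\ne W_w$, one of them arrives with a flow coordinate at $w$ of modulus $r'\ge e^{cr}$.

Apply Lemma~\ref{lem:infinite}(4) at $w$. This gives two points whose heights differ by a vector of $W_w$ of norm at least $cr'$. Push them back along $\gamma$ to the preceding twisted vertex $u$, which may be $v$. The line $W_w$ is not carried to $W_u$, so one of them has flow coordinate of modulus at least $cr'$ at $u$. Pushing it on to $v$ multiplies this coordinate by a fixed nonzero constant, up to bounded error.

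We have thus replaced $r$ by at least $e^{cr}$ while moving a bounded distance in $G$. Iterating gives $s(Cn)\ge\tow(n)$. By Theorem~\ref{technical}(2), $\Delta\sim\tow(n)$.

\textbf{Case 2: there is no feedback path.}
It suffices to prove $s(n)\le\exp^3(Cn)$. Take a track from $1$ with $\sum\ell_i\le Cn$, and cut it into stretches at its interior narrow edges. At such an edge $e$ the height is within $Cn$ of both adjacent vertex spaces, and hence within $Cn$ of $L_e$.

Consider a stretch with $k$ vertices whose initial height has norm at most $R$. We take $R\ge\exp^2(C_0n)$, with $C_0$ a large constant. If the stretch has no exponentially twisted vertex, then each vertex raises the bound on the height at most to a fixed power. All its heights are then at most $R^{C^k}$.

Suppose instead that it contains an exponentially twisted vertex $v$. Transport $W_v$ along wide edges. As there is no feedback path, this defines one line $E$ at each vertex of the component, and $E=W_u$ at every twisted vertex $u$. Let $\delta$ be the distance from the height to $E$. Passing through a vertex, in either direction, replaces $\delta$ by at most $C(\delta+n)$. So $\delta\le C^kR$ throughout the stretch. At twisted vertices $\delta$ is comparable to the modulus of the flow coordinate. Hence all heights in the stretch are at most $\exp(C^kR)$.

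If this stretch ends at an interior narrow edge $e$, we can do better. If $L_e\ne E$, the final height is at most $C(\delta+n)\le C^kR$. If $L_e=E$, then $\delta\le Cn$ at the end. Reading the stretch backwards gives $\delta\le e^{Cn}$ throughout. Each vertex then adds at most $\exp^2(Cn)\le R$ to the height, so the final height is again at most $C^kR$.

In all cases, the bound $R$ at one cut becomes at most $R^{C^k}$ at the next. The numbers $k$ have sum at most $Cn$, so the heights at all cuts are at most $\exp^2(Cn)$. The heights in the last stretch are then at most $\exp^3(Cn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{technical} and Proposition~\ref{prop:gap1}.

Suppose that the rank is at most two. If there is an infinite vertex, then $\Delta\succeq e^n$ and Proposition~\ref{prop:gap3} applies. If not, we apply Lemma~\ref{lem:expanding} and Propositions~\ref{prop:gap1} and \ref{prop:gap2}. This proves (2).

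Suppose that the rank is at most one, so that no vertex is twisted. Consider the subgraph formed by the vertices with $V_v\ne0$ and the edges with $L_e\ne0$. On each of its components $K$, holonomy is a character $\pi_1(K)\to\Q^\times$. Say that $K$ \emph{spirals} if the image is not contained in $\{\pm1\}$. If $K$ does not spiral, its holonomies are uniformly bounded. Moreover, the vector with which a run enters $K$ is bounded by a constant times the error at the entering edge. So all vectors of a run at vertices of $K$ have norm at most $C(\|x_0\|+\err(x))$.

If an infinite vertex lies in a spiraling component, then $\rho$ grows exponentially and $\Delta\sim\exp^2(n)$. If there are infinite vertices but none lies in such a component, then $\rho\asymp1$ and $\Delta\sim e^n$. If all vertices are finite and some component spirals, then $\Delta\sim e^n$ by Lemma~\ref{lem:expanding}. In the remaining case $\kappa(n)\le Cn$ by \eqref{eq:lift}, so $\Delta$ is linear or quadratic by Proposition~\ref{prop:gap1}. This proves (3).
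\end{proof}

\section{Subgroups with prescribed distortion}\label{sec:examples}

In this section we prove Theorem~\ref{sharp}.

\subsection{From linear maps to manifolds}
A \emph{machine} with $r$ registers is a finite connected graph with oriented, labeled edges. Each label involves one register $i\in\{1,\dots,r\}$ and is of one of two kinds:
\begin{itemize}
\item a \emph{test}, which is the identity map of the hyperplane of $\R^r$ on which the $i$th coordinate vanishes;
\item a matrix $\tau\in GL_r(\Q)$ fixing the basis vectors $\mathbf e_j$ for all $j\ne i$. We say that it \emph{reads} register $i$.
\end{itemize}

We build a graph $(r+2)$--manifold from a machine. For a vertex $v$ of valence $k$, take the block $\Sigma_v\times T^r$, where $\Sigma_v$ is a sphere with $k+2$ holes. Then $\pi_1(\Sigma_v)$ is free on boundary loops $\partial_0,\dots,\partial_k$, and we assign the last $k$ of them to the edges at $v$. Along an edge that involves register $i$, glue the boundary loop on each side to the $i$th fiber circle on the other side, and match the remaining fiber circles. The edge group has a basis $\mathbf e_1,\dots,\mathbf e_r,\mathbf e_i'$. For $x\in\R^r$, write $x'$ for the result of replacing $\mathbf e_i$ by $\mathbf e'_i$.

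For a test let $H_e=1$. For a matrix $\tau$, let $H_e$ be generated by a nonzero integral multiple of $\mathbf e_i-\tau(\mathbf e_i)'$. This generator projects to a nontrivial power of the boundary loop on each side. Let $H_v$ be generated by $\partial_0$ and the adjacent groups $H_e$. These generators project to powers of distinct free generators of $\pi_1(\Sigma_v)$. So they generate $H_v$ freely, and
\[
H_v\cap Z_v=1,\qquad H_v\cap G_e=H_e\ne H_v.
\]
By the normal form theorem, the fundamental group $H$ of this graph of subgroups embeds in $G$, and its Bass--Serre tree embeds in $T$. The group $H$ is free of finite rank.

Here $\Lambda$ is the machine, $V_v=B_v=\R^r$, the holonomies are the labels, and all paths are legal. Every run has a unique lift. At an edge that reads register $i$ we have
\begin{equation}\label{eq:read}
x-\tau(x)'=x^{(i)}\bigl(\mathbf e_i-\tau(\mathbf e_i)'\bigr),
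\end{equation}
where $x^{(i)}$ is the $i$th coordinate of $x$. So, up to the error of the run, the error of the lift at an edge is comparable to the value that is read there.

We also use compound labels. An invertible rational matrix is a product of labels of the second kind, and a test of several registers is a sequence of tests. In estimates we treat such a path as a single edge. Its error is the distance from $(x_{i-1},x_i)$ to the graph of the label. Lengths and errors change only by bounded factors, after we discard excursions that enter such a path without crossing it.

To obtain infinite vertices, let $N$ be the figure-eight knot exterior. Then $\pi_1(N)=F\rtimes\langle t\rangle$, where $F$ is free on $a,b$ and $t$ commutes with $\partial=[a,b]$. Fix a nonzero homomorphism $\psi\colon F\to\Z$. A \emph{leaf} at $v$ is a block $N\times T^{r-1}$ attached along an additional edge. We glue $\partial$ to the boundary loop of $\Sigma_v$, glue $t$ to some $\mathbf e_i$, and glue $T^{r-1}$ to the other fiber circles. Put $H_e=\langle\partial\rangle$. There are two types of leaves.
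\begin{itemize}
\item A leaf of \emph{type $(i)$} has vertex group $F$. It is untwisted.
\item A leaf of \emph{type $(i,j)$}, where $j\ne i$, has vertex group $\{(f,\psi(f)\mathbf e_j):f\in F\}$. It is exponentially twisted, since the monodromy is Anosov on $H_1(F)$.
\end{itemize}
In both cases the flow coordinate is register $i$, and $H$ is still free. Every coordinate of $\theta$, except the $j$th in type $(i,j)$, is a homomorphism. So a passage of length $\ell$ through the leaf changes these registers by $O(\ell)$.

Give each $\Sigma_v$ a nonpositively curved metric which is a product near the boundary, with boundary circles of length $1$. By Leeb \cite{Leeb}, every flat metric on $\partial N$ extends to a nonpositively curved metric on $N$ which is a product near the boundary. Choose it so that $\partial$ and $t$ are orthonormal, and use standard flat tori as fibers. All gluings are then isometries. To close up the manifold, take two copies and glue corresponding free boundary tori, exchanging the boundary loop with $\mathbf e_1$. The result is closed and nonpositively curved, so it has undistorted walls. The data attached to $H$ are unchanged.

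\subsection{Dimension four}

\begin{proof}[Proof of Theorem~\ref{sharp}(1) and (2)]
\textbf{The tower.}
Take two copies of $N\times S^1$, with fiber generators $z$ and $z'$, and glue them by $\partial=\partial'$, $t=z'$, $z=t'$. As above, the result is closed and nonpositively curved. The two copies of $\{(f,z^{\psi(f)}):f\in F\}$ generate their amalgam over $\langle\partial\rangle$, which is a closed surface group of genus two. Both vertices are exponentially twisted, and their lines $W$ are $\R z\ne\R t$. So the single edge is a feedback path, and $\Delta\sim\tow(n)$.

The remaining examples are machines with two registers. A single loop labeled by the identity gives $\kappa(n)\asymp n$, by \eqref{eq:lift} and \eqref{eq:read}, and hence $\Delta\sim n^2$. A loop that doubles a register gives $\Delta\sim e^n$.

\textbf{The quadruple exponential.}
Join two vertices $v,w$ by a test of register $1$. At $v$ put a loop that doubles register $1$ and a leaf of type $(1,2)$. At $w$ put leaves of types $(2,1)$ and $(1)$. There is no feedback path, so $\Delta\preceq\exp^4(n)$. On the other hand, by following runs and using Lemma~\ref{lem:infinite}(4), a path of length $O(n)$ can visit the heights
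\[
(1,0),\quad(2^n,0),\quad(2^n,y),\quad(1,y),\quad(0,y),\quad(y',y),
\]
where $|y|\ge e^{c2^n}$ and $|y'|\ge e^{c|y|}$. The last step takes place at $w$, where $y'$ is the flow coordinate of the untwisted leaf. So $s(Cn)\ge\exp^3(n)$ and $\Delta\sim\exp^4(n)$.

\textbf{Polynomials of large degree.}
Identify $\R^2$ with $\mathbb C$. Choose multiplicatively independent numbers $\zeta_j=e^{\pi i\omega_j}\in\Q(i)$, for $1\le j\le l$, with $\omega_j$ real. Quotients of conjugate Gaussian primes will do. The group $\Gamma=\langle i,\zeta_1,\dots,\zeta_l\rangle/\{\pm1\}$ acts freely on real lines through the origin. Its subgroup $\Gamma^2$ of squares is generated by the $\zeta_j^2$ and has finite index.

Take one vertex, with loops labeled by multiplication by $\zeta_1^2,\dots,\zeta_l^2$. For a representative $\vartheta$ of each nontrivial coset of $\Gamma^2$, add a loop labeled by the map $x\mapsto2\vartheta^{-1}x$ with domain $\R\vartheta$. Let $\nu(x)=2|x|$ on the lines $\R\gamma$ with $\gamma\in\Gamma\smallsetminus\Gamma^2$, and $\nu(x)=|x|$ elsewhere. Every label preserves $\nu$. So no closed path is expanding, and $\Delta$ is polynomially bounded by Proposition~\ref{prop:gap2}.

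By Dirichlet's theorem there is a primitive integer vector $(k_0,\dots,k_l)$ with $|k_j|\le n$ for $j\ge1$ and $|\sum_{j\ge1}k_j\omega_j-k_0|\le n^{-l}$. If some $k_j$ with $j\ge1$ is odd, put $\gamma=\prod\zeta_j^{k_j}$. Otherwise $k_0$ is odd, and we put $\gamma=i\prod\zeta_j^{k_j/2}$. In both cases $\gamma\notin\Gamma^2$, and $\gamma$ is within $Cn^{-l}$ of $\pm1$.

For a suitable representative $\vartheta$, the element $\vartheta\gamma$ is a word of length $O(n)$ in the $\zeta_j^2$. Follow this word and then the loop of $\vartheta$. This takes a real number $x$ to $\pm2x$ with error at most $Cn^{-l}|x|$. Starting from $1$, we reach modulus $n^l$ after $O(\log n)$ such doublings, with bounded total error. We return the same way. By \eqref{eq:lift}, $\kappa(Cn\log n)\ge cn^l$, and hence $\Delta\succeq n^l$.
\end{proof}

\subsection{Higher dimensions}
We construct a machine that applies a given matrix at a prescribed slow rate. Fix integers $k,p\ge1$ and $q\ge0$, and put $\beta=p/(p+q)$. Let $J$ be the unipotent Jordan block of size $k$, or let $k=1$ and $J=2$. The registers are the coordinates of vectors
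\[
w,\ u,\ a^j_i\in\R^k\qquad(1\le j\le q,\ 1\le i\le p).
\]
Write $a^j_0=w$.

We define graphs $D_j$, each with an entry and an exit. The graph $D_0$ is one edge, labeled by the identity and reading a coordinate of $w$. For $j\geq1$, the graph $D_j$ has a path of three edges from entry to exit, with labels
\[
\text{test }a_1^j=\dots=a_p^j=0,\qquad a_p^j\mapsto a_p^j-u,\qquad\text{test }a_1^j=\dots=a_p^j=0.
\]
At the vertex before the last test there are $p$ loops. The $i$th loop consists of a copy of $D_{j-1}$ followed by the edge $a_i^j\mapsto a_i^j+a^j_{i-1}$.

The machine is a circle formed by $D_q$ and one more edge, the \emph{tick}
\[
(w,u)\mapsto(Jw,J(u+w)).
\]
At the entry of $D_q$ we also add, for each coordinate of $u$, a loop labeled by the identity which reads that coordinate.

\begin{lem}\label{lem:delay}
Suppose that a run crosses $D_j$ from one end to the other with error at most $1$, and that $\|w\|\le2$ and $\|u\|\ge K$ throughout. Then its length is at least $cK^{j/p}$.
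\end{lem}

\begin{proof}
We use induction on $j$. The cases $j=0$ and $K$ bounded are trivial. Reversing the run if necessary, assume that it goes from entry to exit.

Consider only the registers $w,u,a^j_1,\dots,a^j_p$, and extend the tests to identity maps. The copies of $D_{j-1}$ act trivially on these registers. Collapse each copy onto an interval, sending only its entry and exit to the endpoints. Lift the path to the universal cover of the resulting graph, and let $D$ be the diameter of its image.

The linear map between any two times depends only on the geodesic between the corresponding points of this tree. Each loop adds $a^j_{i-1}$ to $a^j_i$ for some $i\le p$, so this map has norm $O(D^p)$. By the tests, $a_1^j,\dots,a_p^j$ are bounded at both ends of the run. On the other hand, the final value of $a_p^j$ is $-u+O(D^p)$, including the contribution of all errors. Hence $D\ge cK^{1/p}$. So the run contains at least $cK^{1/p}$ disjoint crossings of copies of $D_{j-1}$, and the induction hypothesis applies to each.
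\end{proof}

Let $U(n)$ be the supremum of $\|w\|+\|u\|$ along runs of length at most $n$ with $\|x_0\|+\err(x)\le1$.

\begin{lem}\label{lem:clock}
For large $n$, we have $U(n)\asymp n^{k\beta}$ if $J$ is the Jordan block, and $\log U(n)\asymp n^\beta$ if $J=2$. The lower bounds are attained by the first coordinate of $u$, on exact runs ending at the entry of $D_q$.
\end{lem}

\begin{proof}
Start with $w=\mathbf e_k$ and all other registers zero. After $m$ ticks, $w=J^m\mathbf e_k$ and $u=mw$. The map $a^j_p\mapsto a_p^j+mw$ is a word of length $O(m^{1/p})$ in the labels of the $p$ loops. This is the usual distortion of the center of the integral unitriangular group of size $p+1$; see \cite{Osin}. By induction, $D_j$ can be crossed exactly in $O((m+1)^{j/p})$ steps. So $m$ ticks take $O(m^{1/\beta})$ steps, which gives the lower bounds.

For the upper bounds, put $K=\lceil C_0n^\beta\rceil$ with $C_0$ large, and let $\Theta=\max_{|m|\le K}\|J^m\|$. Let $\bar w,\bar u$ be the final values of a run in the definition of $U(n)$, and put $R=\max(\|\bar w\|,\|\bar u\|/K)$. It suffices to show that $R\le\Theta/\epsilon$ for a fixed small $\epsilon>0$. Suppose not.

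Let $m$ be the signed count of ticks, normalized to be zero at the end of the run. Take the longest final segment on which $|m|\le K$. On it, multiply all the vectors $w,u,a_i^j$ by $J^{-m}$. The result is a run of the machine with $J$ replaced by the identity, and its error is at most $C\epsilon R$. Between any two times of this segment, the labels act on $(w,u)$ by adding a multiple of $w$ to $u$, with coefficient at most $2K$ in modulus. Therefore
\[
w=\bar w+O(\epsilon R),\qquad u=\bar u+m\bar w+O(\epsilon RK)
\]
along the rescaled run.

If the segment were the whole run, its rescaled initial vector would be $O(\epsilon R)$. Then $\bar w=O(\epsilon R)$ and $\bar u=O(\epsilon RK)$, contrary to the definition of $R$. So $m$ reaches $K$ or $-K$, and $D_q$ is crossed at every intermediate value of $m$.

On this interval of length $K$, the function $m\mapsto\|\bar u+m\bar w\|$ is $R$--Lipschitz and is at least $RK/2$ at one endpoint. So it is at least $RK/4$ on a subinterval of length $K/4$. After division by $R$, Lemma~\ref{lem:delay} shows that each of the corresponding crossings has length at least $cK^{q/p}$. Thus $n\ge cK^{1/\beta}$, with $c$ independent of $C_0$. This is false for large $C_0$.
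\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(3) and (4)]
First let $p=1$, and let $J$ be the Jordan block. Only coordinates of $w$ and $u$ are read, so \eqref{eq:read} gives $\kappa(n)\le CnU(Cn)$. Conversely, take the exact run of Lemma~\ref{lem:clock}, go $n$ times around the loop that reads the first coordinate of $u$, and return along the same run. This gives $\kappa(Cn)\ge cnU(n)$. Hence
\[
\Delta\sim n^{2+k/(q+1)}.
\]
These exponents are all the rational numbers greater than $2$, and the exponent $2$ was realized above.

Next let $J=2$, with $p$ and $q$ arbitrary. The registers $a_i^j$ are changed only by errors and by adding or subtracting $a_{i-1}^j$ and $u$. So they are at most $n^CU(n)$. By \eqref{eq:lift}, $\log\kappa(n)\asymp n^\beta$, and therefore $\Delta\sim\exp(n^\beta)$. Here $\beta$ is any rational number in $(0,1]$. For $p=q=1$ there are three registers, so $d=5$ and $\Delta\sim e^{\sqrt n}$.

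Finally, fix $m\ge1$ and take either kind of $J$. Let $y_0$ be the first coordinate of $u$, and add new registers $y_1,\dots,y_{m-1}$. At the entry of $D_q$ attach leaves of types
\[
(y_0,y_1),\ \dots,\ (y_{m-2},y_{m-1}),\ (y_{m-1}).
\]
Along a track from $1$ with $\sum\ell_i\le Cn$, the old registers form a run with error $O(n)$. So $|y_0|\le CnU(Cn)$. By Lemma~\ref{lem:infinite}(1),
\[
\max|y_i|\le\exp\bigl(C(\max|y_{i-1}|+n)\bigr).
\]
Conversely, following $n$ times the exact run of Lemma~\ref{lem:clock} makes $|y_0|$ at least $cn^{1+k\beta}$, or at least $e^{cn^\beta}$ if $J=2$, within distance $O(n)$. Lemma~\ref{lem:infinite}(4) then gives $|y_i|\ge e^{c|y_{i-1}|}$ for successive $i$, in boundedly many further steps.

By Theorem~\ref{technical}(2), the distortion is $\exp^m(n^{1+k\beta})$ for the Jordan block and $\exp^{m+1}(n^\beta)$ for $J=2$. Together with the functions $\exp(n^\beta)$, these are all the iterated exponentials in Theorem~\ref{sharp}(4).
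\end{proof}

\begin{thebibliography}{99}
\bibitem{Agol} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.
\bibitem{BW} A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. 442 (1993).
\bibitem{BBD} J.~Barnard, N.~Brady and P.~Dani, \emph{Super-exponential distortion of subgroups of CAT$(-1)$ groups}, Algebr. Geom. Topol. 7 (2007).
\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).
\bibitem{Can} R.~Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).
\bibitem{DR} P.~Dani and T.~Riley, \emph{Fractional distortion in hyperbolic groups}, 2025.
\bibitem{FLS} R.~Frigerio, J.-F.~Lafont and A.~Sisto, \emph{Rigidity of high dimensional graph manifolds}, Ast\'erisque 372 (2015).
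\bibitem{GV} P.~Goswami and M.~Verma, \emph{Superexponential distortion of free groups in virtually special groups}, arXiv:2508.18223.
\bibitem{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).
\bibitem{HN} G.~C.~Hruska and H.~T.~Nguyen, \emph{Distortion of surfaces in graph manifolds}, Algebr. Geom. Topol. 19 (2019).
\bibitem{Leeb} B.~Leeb, \emph{3-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. 122 (1995).
\bibitem{Liu} Y.~Liu, \emph{A characterization of virtually embedded subsurfaces in 3-manifolds}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Ng19} H.~T.~Nguyen, \emph{Distortion of surfaces in 3-manifolds}, arXiv:1805.01094.
\bibitem{Ng26} H.~T.~Nguyen, \emph{Subgroup distortion in free-by-cyclic groups with linearly growing monodromy}, arXiv:2611.16111.
\bibitem{NS} H.~T.~Nguyen and H.~Sun, \emph{Subgroup distortion of 3-manifold groups}, arXiv:1904.12253.
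\bibitem{Osin} D.~Osin, \emph{Subgroup distortions in nilpotent groups}, Comm. Algebra 29 (2001).
\bibitem{RW} J.~H.~Rubinstein and S.~Wang, \emph{$\pi_1$-injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998).
\bibitem{Sun} H.~Sun, \emph{A characterization on separable subgroups of 3-manifold groups}, J. Topol. 13 (2020).
\end{thebibliography}

\end{document}
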